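# Short proofs for addressings of Johnson graphs and random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Cioabă, Gilbert, Koolen and McKay constructed an addressing of length $k(n-k)$ for the Johnson graph $J(n,k)$. We prove this bound from the fact that a closed walk on the integers moves away from $0$ as often as it moves towards $0$. We also prove that their particular addressing is correct, replacing nine lemmas by one degree count. We then give a short self-contained proof of their bound $n-(2-o(1))\log_2 n$ for almost all graphs, and show that the constant $2$ can be raised to $2.82$.

## 1. Introduction

An *addressing* of length $N$ of a connected graph $G$ assigns a word in $\{0,1,*\}^N$ to each vertex. The distance between two vertices must equal the number of coordinates that *separate* them, meaning that one word has $0$ there and the other has $1$. Let $N_2(G)$ be the least possible length. Equivalently, $N_2(G)$ is the least number of bicliques (complete bipartite graphs) that together cover each pair $\{u,v\}$ exactly $d_G(u,v)$ times.

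Write $[n]=\{1,\dots,n\}$. The Johnson graph $J(n,k)$ has the $k$-subsets of $[n]$ as vertices, two being adjacent when they share $k-1$ elements. Its distance function is
$$d(S,T)=|S\setminus T|=\tfrac12|S\triangle T|.$$
Logarithms are to base $2$, and "whp" means with probability tending to $1$ as $n\to\infty$.

### Previous results

Graham and Pollak [8] introduced addressings. Winkler [9] proved their conjecture that $N_2(G)\le |V(G)|-1$. Cioabă, Elzinga, Markiewitz, Vander Meulen and Vanderwoerd [7] began the study of addressings of Johnson graphs. The two main results of Alon, Cioabă, Gilbert, Koolen and McKay [4] are the following.

**Theorem A** ([4, Section 2]). *For all $n\ge k\ge 1$, we have $N_2(J(n,k))\le k(n-k)$.*

**Theorem B** ([4, Theorem 5.1]). *The random graph $G=G(n,1/2)$ satisfies $N_2(G)\le n-(2-o(1))\log n$ whp.*

To my knowledge, these are the best general upper bounds known, and the proofs in [4] are the only ones in the literature.

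Theorem A is obtained there from the more precise Theorem 2.1 of [4], which says that a particular six-rule procedure gives an addressing. Its proof uses nine lemmas to analyse the components of a union of two matchings and the extreme vertices of each component. The proof of Theorem B invokes two theorems of Alon, one on biclique coverings [1] and one on the induced universality of random graphs [2].

### What is new

- **Section 2** proves Theorem A with a new addressing whose verification needs no lemmas.
- **Section 3** proves Theorem 2.1 of [4] exactly as stated, by a degree count that never looks at components.
- **Section 4** proves Theorem B. The outline is that of [4], but neither outside theorem is needed. In particular, the universality theorem is replaced by one binomial sum.
- **Section 5** is a supplement. It improves the constant $2$ in Theorem B to $4/\log(8/3)=2.826\ldots$.

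Sections 2, 3 and 4 are independent of one another. The only outside result used is Chebyshev's inequality.

## 2. Proof of Theorem A

The coordinates are the $k(n-k)$ pairs $(i,x)$ with $1\le i\le k$ and $i\le x<n-k+i$. In coordinate $(i,x)$, give the set $S=\{s_1<\dots<s_k\}$ the symbol
$$
\begin{cases}
1 & \text{if } x=s_i,\\
0 & \text{if } x<s_i \text{ and } x\notin S,\\
* & \text{otherwise.}
\end{cases}
$$

Fix $S$ and $T=\{t_1<\dots<t_k\}$, and consider the walk
$$h(x)=|S\cap[x]|-|T\cap[x]|,\qquad x=0,1,\dots,n.$$
It steps up at elements of $S\setminus T$, steps down at elements of $T\setminus S$, and otherwise stays put. Since $h(0)=h(n)=0$, exactly half of its $|S\triangle T|$ moves increase $|h|$.

Coordinate $(i,x)$ has $1$ for $S$ and $0$ for $T$ exactly when
$$x\in S\setminus T\qquad\text{and}\qquad i=|S\cap[x]|>|T\cap[x]|.$$
Every pair $(i,x)$ satisfying these conditions is a coordinate, because $i\le s_i=x<t_i\le n-k+i$. So these coordinates correspond bijectively to the up-steps that end above $0$. By symmetry, the coordinates with $0$ for $S$ and $1$ for $T$ correspond to the down-steps that end below $0$.

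Together these are precisely the moves that increase $|h|$. Hence exactly $\frac12|S\triangle T|$ coordinates separate $S$ and $T$. ∎

**Example.** For $J(4,2)$, with coordinates $(1,1),(1,2),(2,2),(2,3)$, the addresses are:

| $\{1,2\}$ | $\{1,3\}$ | $\{1,4\}$ | $\{2,3\}$ | $\{2,4\}$ | $\{3,4\}$ |
|---|---|---|---|---|---|
| `1*1*` | `1*01` | `1*00` | `01*1` | `01*0` | `000*` |

## 3. The original addressing

We recall the construction of [4]. For a $k$-subset $S$ of $[n]$, write
$$S\setminus[k]=\{x_1>\dots>x_t\},\qquad [k]\setminus S=\{y_1<\dots<y_t\},$$
and put $f(S)=\{(x_1,y_1),\dots,(x_t,y_t)\}$. Thus $f(S)$ is a matching that covers exactly the vertices of $S\triangle[k]$, and in it *a larger $x$ is matched to a smaller $y$*.

The coordinates are the pairs $(x,y)\in([n]\setminus[k])\times[k]$. The symbol $a(S,(x,y))$ is given by the first rule that applies:

1. $1$ if $(x,y)\in f(S)$;
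2. $0$ if $\max S<x$;
3. $*$ if $(x,z)\in f(S)$ for some $z<y$;
4. $0$ if $y\in S$;
5. $0$ if $(z,y)\in f(S)$ for some $z<x$;
6. $*$ otherwise.

**Theorem A′** ([4, Theorem 2.1]). *Under $a$, any two $k$-subsets $S,T$ of $[n]$ are separated by exactly $\frac12|S\triangle T|$ coordinates.*

*Proof.* Say that $(x,y)$ is *blocked at $x$* by any pair $(x,y')$ with $y'<y$, and *blocked at $y$* by any pair $(x',y)$ with $x'>x$. The rules say that a pair outside $f(S)$ receives $*$ if an edge of $f(S)$ blocks it, and $0$ otherwise. Indeed, under rule 2 there is no blocking edge, rule 3 tests for blocking at $x$, and rules 4–6 test for blocking at $y$.

Consider the graph on $[n]$ with edge set $E=f(S)\triangle f(T)$. An edge common to both matchings does not separate $S$ and $T$, and it meets no edge of $E$. So the separating coordinates are exactly the edges of $E$ that are not blocked by another edge of $E$.

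All degrees in this graph are at most $2$. The vertices of degree $1$ are those covered by exactly one of the matchings, so they form the set
$$(S\triangle[k])\triangle(T\triangle[k])=S\triangle T.$$
If $b$ vertices have degree $2$, then summing degrees gives
$$2|E|=|S\triangle T|+2b.$$

Exactly one edge is blocked at each vertex of degree $2$, and none at any other vertex. No edge $(x,y)$ is blocked at both ends: its blockers $(x,y')$ and $(x',y)$ would both lie in the other matching, with the larger $x'>x$ matched to the larger $y>y'$. So exactly $b$ edges are blocked, and $|E|-b=\frac12|S\triangle T|$ are not. ∎

## 4. Proof of Theorem B

The first lemma is the star construction from [4].

**Lemma 1.** *Let $G$ be a graph of diameter at most $2$ on an $n$-element set $V$, and let $W\subseteq V$. Suppose that $r$ bicliques inside $W$ cover each pair $\{u,v\}\subseteq W$ exactly $d_G(u,v)$ times. Then $N_2(G)\le n-|W|+r+1$.*

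*Proof.* Add the biclique $(W,V\setminus W)$. Order $V\setminus W$. For each $z\notin W$, add the star joining $z$ to all its non-neighbours and to its earlier neighbours in $V\setminus W$. Every pair not contained in $W$ is now covered once if it is an edge, and twice otherwise. ∎

The random graph $G=G(n,1/2)$ has diameter at most $2$ whp, since the probability that some pair has no common neighbour is at most $\binom n2(3/4)^{n-2}$.

The next lemma is a weak form of known results [2, 6]. The second moment method is the classical tool for such statements [5], and [4] remarks that it could be used here. Counting only copies with one vertex in each of $k$ fixed sets removes the need to consider automorphisms or separate ranges of overlap.

**Lemma 2.** *Let $H=H_n$ be a graph on $[k]$, where $k^22^{k/2}=o(n)$. Then whp $G$ contains an induced copy of $H$.*

*Proof.* Fix disjoint vertex sets $V_1,\dots,V_k$ of size $m=\lfloor n/k\rfloor$. Let $X$ count the tuples $(v_1,\dots,v_k)\in V_1\times\dots\times V_k$ for which $i\mapsto v_i$ is an induced embedding of $H$. Each tuple is counted with probability $p=2^{-\binom k2}$.

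At most $\binom kj m^{2k-j}$ ordered pairs of tuples agree in exactly $j$ places. Both members of such a pair are counted with probability $p^22^{\binom j2}\le p^22^{jk/2}$. Hence
$$
\frac{\mathbb E X^2}{(\mathbb E X)^2}\le\sum_{j=0}^k\binom kj\frac{2^{jk/2}}{m^{j}}=\Big(1+\frac{2^{k/2}}m\Big)^k\longrightarrow 1 .
$$
By Chebyshev's inequality, $X>0$ whp. ∎

*Proof of Theorem B.* Let $q=\lfloor\sqrt{2\log n}\rfloor-1$ and $k=q^2$. Then
$$k^22^{k/2}=O\big(n\,(\log n)^2\,2^{-\sqrt{2\log n}}\big)=o(n).$$
Let $H$ be the graph on the cells of a $q\times q$ board, two cells being adjacent when they share a row or a column. Whp $G$ has diameter at most $2$ and, by Lemma 2, some set $W$ induces a copy of $H$.

On $W$ we use the usual product covering (compare [1]). For each $i<q$, take the biclique between row $i$ and all later rows, and the biclique between column $i$ and all later columns. These $2(q-1)$ bicliques cover adjacent cells once and non-adjacent cells twice. By Lemma 1,
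$$N_2(G)\le n-q^2+2(q-1)+1=n-(q-1)^2=n-(2-o(1))\log n.\qquad ∎$$

## 5. Supplement: the constant 2 is not optimal

The same method gives more if we look for any member of a large family of graphs, built from bicliques with one small side. Alon, Bohman and Huang [3] used this idea, with a different family, for biclique partitions of the edge set of $G(n,1/2)$.

**Theorem C.** *Let $c=4/\log(8/3)=2.826\ldots$. Then $G=G(n,1/2)$ satisfies $N_2(G)\le n-(c-o(1))\log n$ whp.*

*Proof.* Fix $0<\gamma<c$, and put $q=\lfloor\sqrt{\gamma\log n}\rfloor$ and $s=q^2$. Split $[s]$ into $q$ groups of size $q$. Fix disjoint vertex sets $U_1,V_1,\dots,U_s,V_s$ of size $m=\lfloor n/(2s)\rfloor$.

A *selection* is a choice of pairs $P_i=\{u_i,v_i\}$ with $u_i\in U_i$ and $v_i\in V_i$, for all $i\in[s]$. For $i<j$, let $M_{ij}$ be the $2\times2$ adjacency matrix with rows $u_i,v_i$ and columns $u_j,v_j$. Call the selection *good* if:

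- (a) $u_i$ is adjacent to $v_i$ for each $i$;
- (b) $M_{ij}$ is the identity matrix whenever $i<j$ lie in the same group;
- (c) $M_{ij}$ has equal rows or equal columns whenever $i<j$ lie in different groups.

A single condition of type (a), (b) or (c) holds with probability $1/2$, $1/16$ or $3/8$, respectively.

**A good selection gives a short addressing.** Assume that $G$ has diameter at most $2$, and let $W=\bigcup_i P_i$. For each group, take the biclique between its vertices $u_i$ and its vertices $v_i$. This covers each pair $P_i$ exactly once.

For $i<j$, $x\in P_i$ and $y\in P_j$, let $R_{ij}(x,y)$ be the number of times $\{x,y\}$ still has to be covered. In case (b), $R_{ij}$ is identically $1$. In case (c), it takes values in $\{1,2\}$ and depends on at most one of its arguments. In both cases we can write
$$R_{ij}(x,y)=\alpha_{ij}(x)+\beta_{ij}(y)$$
with $\alpha_{ij}$ and $\beta_{ij}$ taking values in $\{0,1\}$.

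Form sets $L_1,\dots,L_s$ by putting $x$ into $L_j$ when $\alpha_{ij}(x)=1$, and $y$ into $L_i$ when $\beta_{ij}(y)=1$. The $s$ bicliques $(P_i,L_i)$ complete the covering of $W$. Lemma 1 gives
$$N_2(G)\le n-2s+(s+q)+1=n-(\gamma-o(1))\log n.$$

**A good selection exists whp.** Let $X$ count the good selections, and let $p$ be the probability that a given one is good. For two selections, call an index $i$ *full* if they share both vertices of $P_i$, and *half* if they share exactly one. Suppose there are $f$ full and $h$ half indices.

Different conditions concern disjoint sets of potential edges. So $\Pr(\text{both are good})/p^2$ is a product with one factor per condition. That factor is the probability that both selections satisfy the condition, divided by the square of the probability that a given one does. It equals $1$ unless every index in the condition is full or half.

Types (a) and (b) therefore contribute at most $q(f+h)$ factors other than $1$, each at most $16$. For type (c) there are three cases.

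- *Two full indices.* The two matrices coincide, and the factor is $8/3$.
- *One full and one half index.* The matrices share one row or column. Given its entries, each matrix independently satisfies (c), with probability $1/2$ if those entries are equal and $1/4$ if not. The factor is $\frac12\big(\frac14+\frac1{16}\big)\big/\big(\frac38\big)^2=10/9$.
- *Two half indices.* The matrices share one entry. Condition (c) is invariant under complementing all entries, so it is independent of any single entry. The factor is $1$.

Since $\binom f2\le fs/2$ and $fh\le hs$, the product is at most $A^fB^h$, where
$$A=16^q(8/3)^{s/2}\le n^{2\gamma/c+o(1)},\qquad B=16^q(10/9)^s\le n^{1/2+o(1)}.$$
The bound on $B$ uses $\gamma<3$ and $(10/9)^6<2$.

For two independent uniformly random selections, the indices behave independently. Each is full with probability $1/m^2$ and half with probability at most $2/m$. As $m=n^{1-o(1)}$, $s=O(\log n)$ and $\gamma<c$, we get
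$$\frac{\mathbb E X^2}{(\mathbb E X)^2}\le\Big(1+\frac A{m^2}+\frac{2B}m\Big)^s\longrightarrow1.$$
By Chebyshev's inequality, $X>0$ whp. Since $\gamma<c$ was arbitrary, the theorem follows. ∎
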